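\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\di}{div}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{Z_f}

\begin{document}
\title[Canonical traces of rational surface singularities]
{A short proof of the canonical trace formula for rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the formula of Maeda, Okuma, Watanabe and
Yoshida for the canonical trace ideal of a rational surface singularity, and of
their criterion for such a singularity to be nearly Gorenstein. The proof starts
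from the definition $H^1(\cO_X)=0$ and quotes no theorem on rational
singularities. It consists in examining the kernel and the cokernel of an
evaluation map.

We also replace the case analysis in their classification for almost reduced
fundamental cycles by a reduction to root systems.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We begin with the two notions that the paper is about. Let $(A,\m)$ be a
Cohen-Macaulay local domain with fraction field $Q(A)$ and canonical module
$K_A$. The \emph{trace ideal} $\Tr_A(M)$ of an $A$-module $M$ is the sum of the
images of all homomorphisms $M\to A$. If $M$ is a nonzero fractional ideal, these
homomorphisms are multiplications by elements of $Q(A)$, so that
\[
\Tr_A(M)=M\cdot M^{-1},\qquad M^{-1}=\{g\in Q(A)\mid gM\subset A\}.
\]
The ring $A$ is Gorenstein if and only if $\Tr_A(K_A)$ is the unit ideal.

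\begin{defn}[Herzog--Hibi--Stamate {\cite[2.2]{HHS}}]
The ring $A$ is \emph{nearly Gorenstein} if its \emph{canonical trace ideal}
$\Tr_A(K_A)$ contains $\m$.
\end{defn}

Ding \cite{Di} studied this condition for two-dimensional quotient singularities.
Maeda, Okuma, Watanabe and Yoshida \cite{MOWY} computed $\Tr_A(K_A)$ for every
rational surface singularity and deduced a numerical criterion; see \cite{OWY}
for later work on graded rings. Their proof quotes three results on a resolution
$X$ of a rational singularity:
\begin{enumerate}
\item[(i)] nef divisors are globally generated (Artin and Lipman; see \cite{Ar},
\cite[Theorem 12.1]{Li}, \cite[Chapter 4]{Re});
\item[(ii)] $\m\cO_X=\cO_X(-\Z)$, where $\Z$ is the fundamental cycle \cite{Ar};
\item[(iii)] $K_A=H^0(\cO_X(K_X))$ (cf.\ \cite{La72}).
\end{enumerate}
It then proves a product formula from the Koszul complex of two general sections.
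Most of the work lies in (i), whose classical proof studies line bundles on all
thickenings of the exceptional curve and passes to the limit.

Our purpose is to remove that work. For a nef divisor $L$, consider the map
$\cO_X^{\,r}\to\cO_X(L)$ given by generators of $H^0(\cO_X(L))$. Rationality
implies at once that its cokernel has no $H^0$ and its kernel has no $H^1$. By
Riemann--Roch on the base scheme of $L$, the first statement forces the cokernel
to vanish. The second statement yields the trace formula. We need no induction on
cycles, no description of a Picard group and no choice of general elements. What
we use of (ii) and (iii) is proved in a few lines.

The paper is arranged as follows. Section 2 fixes the notation and lists the
general facts on resolutions that we use. In Section 3 we prove the trace
formula. In the three statements below, $A$ is a rational surface singularity and
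$X$ is its minimal resolution, with exceptional curves $E_i$.

\begin{thm}[{\cite[Theorem 1.2]{MOWY}}; see Theorem \ref{t:can}]\label{Main1}
There is a least cycle $F$ for which $K_X+F$ is anti-nef. It is itself anti-nef,
and
\[
\Tr_A(K_A)=H^0(X,\cO_X(-F)).
\]
This ideal is integrally closed. If $K_X\not\equiv0$, then it is $\m$-primary and
$F\ge\Z$. If $K_X\equiv0$, then it is the unit ideal.
\end{thm}

In Section 4 we deduce the criterion, with all five conditions of
\cite[Theorem 4.2]{MOWY}. Its main part reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{MOWY}}; see Theorem \ref{t:nG}]\label{Main2}
If $A$ is not Gorenstein, the following are equivalent.
\begin{enumerate}
\item $A$ is nearly Gorenstein.
\item $K_X+\Z$ is anti-nef.
\item $\Z E_i\le E_i^2+2$ whenever $E_i^2\le-3$.
\end{enumerate}
\end{thm}

Section 5 treats almost reduced fundamental cycles. In \cite{MOWY}, the nearly
Gorenstein ones are found by building the graph vertex by vertex, and the
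resulting list resembles that of the rational double points. We explain the
resemblance by a change of quadratic form, which reduces the problem to the
classical list of root systems.

\begin{thm}[{\cite[Theorem 1.4]{MOWY}}; see Theorem \ref{t:AR}]\label{Main3}
Suppose that $\Z$ is almost reduced. Then $A$ is nearly Gorenstein if and only if
the dual graph, with its weights ignored, is a Dynkin diagram of type $A$, $D$ or
$E$, and $\Z$ is its highest root.
\end{thm}

The three theorems belong to \cite{MOWY}, as does the idea of taking for $F$ the
fixed part of $-K_X$; the deductions in Section 4 also follow that paper. The
observation that the cokernel of an evaluation map has no sections appears in Van
den Bergh \cite[\S3.1]{VdB}, and a similar argument is used by Artin and Verdier
\cite[Lemma 1.1]{AV}. Obtaining a product formula from the vanishing of $H^1$ of
a twisted kernel is the method of Lipman \cite[\S7]{Li}. What we add is the
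Riemann--Roch step on the base scheme, which lets one short lemma do the whole
job, and the argument of Section 5. We have not found that step in the
literature, but it is elementary and may be known to experts.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles and sheaves on a resolution}

We work in the setting of \cite{MOWY}.

\begin{nota}
(1) Throughout, $(A,\m,k)$ is a normal local domain of dimension two with an
algebraically closed coefficient field $k$, a canonical module $K_A$ and a
resolution $\pi\colon X\to\Spec A$. We leave aside the trivial case in which $A$
is regular. The exceptional set $E=\bigcup_{i=1}^nE_i$ is connected, and $\pi$
identifies $U=X\setminus E$ with $\Spec A\setminus\{\m\}$. We always assume that
$A$ is \emph{rational}, that is, $H^1(\cO_X)=0$.

(2) A \emph{cycle} is an integral combination of the $E_i$. A divisor $D$ is
\emph{nef} (resp.\ \emph{anti-nef}) if $DE_i\ge0$ (resp.\ $DE_i\le0$) for all
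$i$, and $D\equiv0$ means that it is both. The \emph{fundamental cycle} $\Z$ is
the least anti-nef cycle $>0$. Its coefficients are all positive, because $E$ is
connected.

(3) We regard $\cO_X(D)$ as a subsheaf of the constant sheaf $Q(A)$ and write
$\Gamma(D)=H^0(X,\cO_X(D))$. This is a nonzero fractional ideal of $A$. Since $A$
is normal, $\Gamma(0)=A$, and $\Gamma(C)\subset H^0(U,\cO_X)=A$ for every cycle
$C$.
\end{nota}

We use three standard facts, which hold for all normal surface singularities.
\begin{enumerate}
\item[(A)] $H^2$ vanishes on coherent sheaves on $X$, as the fibers of $\pi$ have
dimension at most one. Hence the vanishing of $H^1$ passes from a coherent sheaf
to its coherent quotients.
\item[(B)] (Riemann--Roch and adjunction.) For a cycle $C\ge0$ and a divisor $L$,
\[
\chi(\cO_C(L))=\chi(\cO_C)+LC,\qquad 2\chi(\cO_C)=-(K_X+C)C.
\]
\item[(C)] On the minimal resolution, $K_X$ is nef.
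\end{enumerate}

Let $Y$ be a nonempty closed subscheme of $X$ supported in $E$, and let $C\ge0$
be the largest cycle contained in $Y$. The kernel of $\cO_Y\to\cO_C$ has finite
length, so (B) gives $\chi(\cO_Y(L))=\chi(\cO_Y)+LC$. Also $H^1(\cO_Y)=0$ by (A)
and rationality. Therefore
\begin{equation}\label{eq:pos}
\chi(\cO_Y(L))\ \ge\ \chi(\cO_Y)=h^0(\cO_Y)\ >\ 0\qquad\text{for every nef }L.
\end{equation}

\begin{lem}\label{l:K}
$K_A\cong\Gamma(K_X)$.
\end{lem}

\begin{proof}
Being reflexive, $K_A$ is isomorphic to $H^0(U,\cO_X(K_X))$. For a nonzero
element $f$ of this module, write $\di_X(f)+K_X=H-P$ with $H,P\ge0$ having no
common component. Then $P$ is a cycle, and
$2\chi(\cO_P)=-(K_X+P)P=-HP\le0$. By \eqref{eq:pos} we get $P=0$, that is,
$f\in\Gamma(K_X)$.
\end{proof}

\begin{defn}\label{d:fixed}
The \emph{fixed part} of a divisor $D$ is the greatest cycle $F$ such that
$F\le\di_X(g)+D$ for all nonzero $g\in\Gamma(D)$.
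\end{defn}

Thus $F\ge0$ and $\Gamma(D-F)=\Gamma(D)$. Moreover $D-F$ is nef, because for each
$i$ it is linearly equivalent to an effective divisor not containing $E_i$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The formula for the canonical trace ideal}

The proof of Theorem \ref{Main1} rests on the following lemma.

\begin{lem}\label{l:ev}
Let $L$ be a nef divisor, and let $s_1,\dots,s_r$ generate the $A$-module
$\Gamma(L)$. Then the map $(s_1,\dots,s_r)\colon\cO_X^{\,r}\to\cO_X(L)$ is
surjective, and its kernel $\cR$ satisfies $H^1(\cR)=0$.
\end{lem}

\begin{proof}
Let $\cG$ be the image of the map, and let $Y$ be the scheme of common zeros of
the sections $s_j$. It is supported in $E$, since $\Spec A$ is affine and $\pi$
is an isomorphism outside $E$. We have exact sequences
\[
0\to\cR\to\cO_X^{\,r}\to\cG\to0,\qquad 0\to\cG\to\cO_X(L)\to\cO_Y(L)\to0.
\]
By the choice of the $s_j$, both maps $A^r\to H^0(\cG)\hookrightarrow\Gamma(L)$
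are onto. As $H^1(\cO_X)=0$, the first sequence gives $H^1(\cR)=0$ and, by (A),
$H^1(\cG)=0$. The second then gives $H^0(\cO_Y(L))=0$. Hence
$\chi(\cO_Y(L))\le0$, and $Y$ is empty by \eqref{eq:pos}.
\end{proof}

As in \cite[Theorem 3.4]{MOWY}, we first treat an arbitrary nef divisor on an
arbitrary resolution.

\begin{thm}\label{t:tr}
Let $L$ be nef, and let $F$ be the fixed part of $-L$. Then $F$ is anti-nef,
\[
\Tr_A(\Gamma(L))=\Gamma(-F),
\]
and $F$ is the least cycle for which $L+F$ is anti-nef.
\end{thm}

\begin{proof}
The divisor $N=-L-F$ is nef, and hence so is $-F=L+N$. By Lemma \ref{l:ev}, an
element $g\in Q(A)$ satisfies $g\Gamma(L)\subset A$ if and only if
$g\cO_X(L)\subset\cO_X$. Thus
\[
\Gamma(L)^{-1}=\Gamma(-L)=\Gamma(N).
\]
Twisting the surjection of Lemma \ref{l:ev} by $N$, we get an exact sequence
\[
0\to\cR(N)\to\cO_X(N)^r\xrightarrow{(s_1,\dots,s_r)}\cO_X(-F)\to0.
\]
By the same lemma $\cO_X(N)$ is a quotient of some $\cO_X^{\,t}$. So $\cR(N)$ is
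a quotient of $\cR^t$, and $H^1(\cR(N))=0$ by (A). Taking global sections gives
\[
\Gamma(-F)=s_1\Gamma(N)+\dots+s_r\Gamma(N)=\Gamma(L)\cdot\Gamma(L)^{-1}.
\]

Finally, let $C$ be any cycle with $L+C$ anti-nef. From
$\Gamma(L)\Gamma(-L-C)\subset\Gamma(-C)\subset A$ we get
$\Gamma(-L-C)\subset\Gamma(L)^{-1}=\Gamma(N)$. Lemma \ref{l:ev}, applied to
$-L-C$, turns this into $\cO_X(-L-C)\subset\cO_X(N)$, which means $C\ge F$.
\end{proof}

\begin{thm}\label{t:can}
Let $X$ be the minimal resolution. There is a least cycle $F$ for which $K_X+F$
is anti-nef. It is anti-nef, and $\Tr_A(K_A)=\Gamma(-F)$ is integrally closed. If
$K_X\equiv0$, then $F=0$ and $A$ is Gorenstein. Otherwise $F\ge\Z$ and
$\Tr_A(K_A)$ is $\m$-primary.
\end{thm}

\begin{proof}
By (C) and Lemma \ref{l:K}, Theorem \ref{t:tr} with $L=K_X$ gives the anti-nef
cycle $F\ge0$ and the formula. The ideal $\Gamma(-F)$ is defined in $A$ by lower
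bounds on the valuations along the $E_i$, which are centered at $\m$. So it is
integrally closed, and it is $\m$-primary if $F>0$. Since $K_X$ is nef, $F=0$
holds exactly when $K_X\equiv0$. If $F>0$, then $F\ge\Z$ by the definition of
$\Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The nearly Gorenstein criterion}

In this section we compare $\Gamma(-F)$ with the maximal ideal.

\begin{nota}
From now on $X$ is the minimal resolution and $F$ is the cycle of Theorem
\ref{t:can}. We write $\Z=\sum_iz_iE_i$ and put $d_i=-(K_X+\Z)E_i$.
\end{nota}

By \eqref{eq:pos}, $\chi(\cO_{E_i})=1$. So (B) and (C) give
$K_XE_i=-E_i^2-2\ge0$, and
\begin{equation}\label{eq:d}
d_i=E_i^2+2-\Z E_i=2-(\Z-E_i)E_i.
\end{equation}

\begin{lem}[cf.\ \cite{Ar}]\label{l:m}
We have $\m=\Gamma(-\Z)$ and $\sum_iz_id_i=2$.
\end{lem}

\begin{proof}
For $0\ne h\in\m$, write $\di_X(h)=C+H$, where $C>0$ is a cycle and $H\ge0$
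contains no $E_i$. Then $CE_i=-HE_i\le0$ for all $i$, so $C\ge\Z$. Hence the
proper ideal $\Gamma(-\Z)$ equals $\m$. By Lemma \ref{l:ev} and (A),
$H^1(\cO_X(-\Z))=0$, so that $H^0(\cO_{\Z})=A/\m$. Now (B) and \eqref{eq:pos}
give $\sum_iz_id_i=2\chi(\cO_{\Z})=2$.
\end{proof}

\begin{thm}\label{t:nG}
If $A$ is not Gorenstein, the following are equivalent.
\begin{enumerate}
\item $A$ is nearly Gorenstein.
\item $F=\Z$.
\item $K_X+\Z$ is anti-nef, that is, $d_i\ge0$ for all $i$.
\item One of the following holds:
 \begin{enumerate}
 \item $E$ is irreducible;
 \item $(\Z-E_i)E_i$ equals $1$ for one index, at which $z_i=2$, and equals $2$
 for all other indices;
 \item $(\Z-E_i)E_i$ equals $1$ for two indices, at both of which $z_i=1$, and
 equals $2$ for all other indices.
 \end{enumerate}
\item $\Z E_i\le E_i^2+2$ whenever $E_i^2\le-3$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{t:can} we have $F\ge\Z$, and by Lemma \ref{l:m} condition (1)
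says that $\Gamma(-F)=\Gamma(-\Z)$. These modules generate $\cO_X(-F)$ and
$\cO_X(-\Z)$ by Lemma \ref{l:ev}, so (1) $\Leftrightarrow$ (2). The minimality of
$F$ gives (2) $\Leftrightarrow$ (3). By \eqref{eq:d}, the inequality $d_i\ge0$ is
automatic when $E_i^2=-2$, and is the inequality in (5) otherwise. Thus
(3) $\Leftrightarrow$ (5).

Formula \eqref{eq:d} also gives (4) $\Rightarrow$ (3); note that $\Z=E$ in case
(a). Conversely, assume (3). Since $\sum_iz_id_i=2$, the pairs $(z_i,d_i)$ with
$d_i\ne0$ are a single $(1,2)$, a single $(2,1)$, or two copies of $(1,1)$. By
\eqref{eq:d}, the last two cases are (b) and (c). In the first case $z_i=1$ and
$(\Z-E_i)E_i=0$, so $E_i$ meets no other component and $E=E_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost reduced fundamental cycles and highest roots}

We keep the notation of Section 4.

\begin{defn}[{cf.\ \cite[Definition 5.1]{MOWY}}]
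Following Laufer, we call $\Z$ \emph{almost reduced} if $z_i=1$ whenever
$E_i^2\le-3$.
\end{defn}

Define a symmetric bilinear form on the lattice of cycles by
\[
\langle E_i,E_i\rangle=2,\qquad \langle E_i,E_j\rangle=-E_iE_j\quad(i\ne j).
\]
Up to sign, this is the intersection form with every $E_i$ treated as a
$(-2)$-curve. It depends only on the unweighted dual graph $\Delta$, which is
connected and has $E_iE_j$ edges between the vertices $i\ne j$.

We recall the following from the theory of root systems
(\cite[Chapter VI, \S1.8 and \S4]{Bo}, \cite[Proposition 5.10]{Ka}). The form is
positive definite if and only if $\Delta$ is a Dynkin diagram of type $A$, $D$ or
$E$. In that case the roots are the cycles $C$ with $\langle C,C\rangle=2$, and
exactly one root satisfies $\langle C,E_i\rangle\ge0$ for all $i$. It is the
highest root, whose coefficients are
\begin{gather*}
A_n:\ \begin{smallmatrix}1&1&\cdots&1&1\end{smallmatrix}\qquad\quad
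D_n:\ \begin{smallmatrix}&&&1&\\1&2&\cdots&2&1\end{smallmatrix}\qquad\quad
E_6:\ \begin{smallmatrix}&&2&&\\1&2&3&2&1\end{smallmatrix}\\[2mm]
E_7:\ \begin{smallmatrix}&&&2&&\\1&2&3&4&3&2\end{smallmatrix}\qquad\quad
E_8:\ \begin{smallmatrix}&&&&3&&\\2&3&4&5&6&4&2\end{smallmatrix}
\end{gather*}
These are the five diagrams of \cite[Theorem 5.2]{MOWY}. The requirement made
there, that the vertices with $z_i\ge2$ be $(-2)$-curves, is the hypothesis that
$\Z$ is almost reduced.

\begin{thm}\label{t:AR}
Suppose that $\Z$ is almost reduced. Then $A$ is nearly Gorenstein if and only if
$\Delta$ is a Dynkin diagram of type $A$, $D$ or $E$, and $\Z$ is its highest
root.
\end{thm}

\begin{proof}
The ring $A$ is nearly Gorenstein if and only if all $d_i\ge0$. This is Theorem
\ref{t:nG} if $A$ is not Gorenstein; otherwise $K_X\equiv0$ and both conditions
hold. The hypothesis says that $z_i(E_i^2+2)=E_i^2+2$ for all $i$. Hence
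\eqref{eq:d} and Lemma \ref{l:m} give
\[
\langle\Z,E_i\rangle=z_i(E_i^2+2)-\Z E_i=d_i,\qquad
\langle\Z,\Z\rangle=\sum_iz_id_i=2.
\]
If $\Z$ is the highest root, then all $d_i\ge0$, as required.

Conversely, suppose that all $d_i\ge0$. For $x=\sum_it_iz_iE_i$ with real $t_i$,
we have the identity familiar from the proof of Zariski's lemma:
\[
\langle x,x\rangle=\sum_iz_id_i\,t_i^2+\sum_{i<j}z_iz_j(E_iE_j)(t_i-t_j)^2.
\]
Since $\Delta$ is connected and some $d_i$ is positive, the right-hand side is
positive unless $x=0$. Thus $\Delta$ is of type $A$, $D$ or $E$, and $\Z$ is a
root with $\langle\Z,E_i\rangle\ge0$ for all $i$. So it is the highest root.
\end{proof}

\end{document}
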